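\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\F_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\NF}{\textup{(NF)}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Demu\v{s}kin Groups and Free Summands]
{Demu\v{s}kin groups and free summands in the cohomology of
pro-$p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labute, Lemire, Min\'a\v{c}, and Swallow recognized Demu\v{s}kin
groups, among Galois groups of maximal $p$-extensions of cohomological
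dimension $2$, by the absence of free summands in the second
cohomology of index $p$ subgroups. They asked what happens for general
pro-$p$-groups. We prove that a finitely generated pro-$p$-group whose
open subgroups satisfy their condition is free, Demu\v{s}kin, or
$p$-adic analytic, with no assumption on cohomological dimension. In
dimension $2$ it is enough to test the subgroups of index at most
$p^p$. It is not enough to test the group alone, nor, for odd $p$, the
subgroups of index at most $p^{p-3}$.
\end{abstract}

\maketitle

Fix a prime $p$. For a pro-$p$-group $G$ we write $H^i(G)$ for
$H^i(G,\Fp)$, and we denote the dimensions of $H^1(G)$ and $H^2(G)$ by
$d(G)$ and $r(G)$. The group $G$ is \emph{Demu\v{s}kin} if its rank
$d(G)$ is finite, $r(G)=1$, and the cup product on $H^1(G)$ is
nondegenerate. Our subject is the following property of $G$:
\begin{itemize}
\item[\NF] for each open subgroup $N$ of index $p$, the
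$\Fp[G/N]$-module $H^2(N)$ has no nonzero free summand.
\end{itemize}

Suppose that $G=\Gal(F(p)/F)$ is the Galois group of the maximal
$p$-extension of a field with a primitive $p$-th root of unity, and
that $G$ is finitely generated with $\cd(G)=2$. Labute, Lemire,
Min\'a\v{c}, and Swallow \cite[Theorem~1]{LLMS} proved that $G$ is
Demu\v{s}kin exactly when it has \NF, provided that $p=2$ or that the
Elementary Type Conjecture holds. The recent proof of that conjecture
by Pstr\k{a}gowski \cite{Ps} removes the proviso. That proof
constructs valuations on $F$, and so it does not address the question,
raised in the introduction of \cite{LLMS}, of whether the
characterization is valid for arbitrary pro-$p$-groups.

We answer this question. Taken literally, the characterization fails
for every $p$. Once \NF{} is also required of subgroups of bounded
index, however, it holds without any field, and the hypothesis on
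cohomological dimension is needed only to rule out $p$-adic analytic
groups.

\begin{theorem}\label{th:main}
For each $d\ge 1$ there is a constant $c=c(p,d)$ with the following
property. Let $G$ be a pro-$p$-group with $d(G)\le d$ which is not
$p$-adic analytic. Then the following are equivalent:
\begin{enumerate}
\item $G$ is free or Demu\v{s}kin.
\item Every open subgroup of $G$ has \NF.
\item Every subgroup of $G$ of index at most $c$ has \NF.
\end{enumerate}
\end{theorem}

Analytic groups must be excluded, since $\Z_p^3$ satisfies (2). Finite
generation is needed as well. (See Remark~\ref{re:infinite}.) Our
constant $c$ comes from a compactness argument and is not explicit. In
the dimension considered in \cite{LLMS} we obtain an explicit bound,
independent of the rank.

\begin{theorem}\label{th:two}
Let $G$ be any finitely generated pro-$p$-group with $\cd(G)=2$. Then
the following are equivalent:
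\begin{enumerate}
\item $G$ is Demu\v{s}kin.
\item Every subgroup of $G$ of index at most $p^p$ has \NF.
\item $H^2(N)$ is a trivial $\Fp[G/N]$-module whenever $G/N$ is an
elementary abelian quotient of order $p$ or $p^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:examples}
For every prime $p$ and every $m\ge 1$ there are finitely generated
pro-$p$-groups $G_1$ and $G_2$ of cohomological dimension $2$, neither
of them Demu\v{s}kin, such that
\begin{enumerate}
\item $H^2(N)$ is a trivial $\Fp[G_1/N]$-module for each subgroup $N$
of $G_1$ of index $p$;
\item $r(N)\le j+1$ for each subgroup $N$ of $G_2$ of index
$p^j\le p^m$.
\end{enumerate}
\end{theorem}

The group $G_1$ shows that the order $p^2$ in
Theorem~\ref{th:two}(3) is optimal. For odd $p$ and $m=p-2$, all
subgroups of $G_2$ of index at most $p^{p-3}$ have \NF, because a
nonzero free module has dimension at least $p$. The least exponent
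that works in Theorem~\ref{th:two}(2) is therefore $p-2$, $p-1$, or
$p$; we do not determine which. For $p=2$ it is $1$. (See
Remark~\ref{re:two}.)

The closest earlier result for general pro-$p$-groups is due to Dummit
and Labute \cite[Theorem~1]{DuLa} (see also \cite{An}): if
$1<d(G)<\infty$ and $r(G)=1$, then $G$ is Demu\v{s}kin if and only if
$r(N)=1$ for all $N$ of index $p$. We use this result below. Property
\NF{} places no such bound on $r(G)$, and a priori it allows $r$ to be
multiplied by $p-1$ at each step down a chain of subgroups. The
modules $H^2(N)$ were also studied beyond the Galois case in
\cite{BLMS}, in order to find groups that are not absolute Galois
groups.

After some preliminaries we prove Theorem~\ref{th:two} by means of the
dualizing module. The next two sections derive cohomological dimension
from \NF. First we show that a single finite wreath product forces a
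nonabelian free subgroup. Then we show that small open subgroups
containing a free subgroup of large rank have dimension at most $2$.
Together with theorems of Shalev, Romanovski\u{\i}, and Serre, these
results give Theorem~\ref{th:main}. We then construct the examples,
and we end by deducing the characterization of \cite{LLMS} from
Theorem~\ref{th:two}, without the Elementary Type Conjecture.

\section{Free Summands and Corestriction}\label{se:prelim}

Subgroups are closed and maps are continuous. Unless otherwise
indicated, a module is a finite $\Fp$-vector space with a continuous
action; its composition factors are then trivial. We write $C_n$ for a
cyclic group of order $n$, and $\Phi^m(G)$ for the $m$-th iterated
Frattini subgroup.

Let $N$ be an open subgroup of a pro-$p$-group $U$, and let $M$ be a
$U$-module. Shapiro's Lemma identifies $H^i(N,M)$ with
$H^i(U,\Fp[U/N]\otimes M)$. Restriction is then induced by the
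inclusion $\Fp\to\Fp[U/N]$, and corestriction by the augmentation. If
$N$ is normal, the action of $U/N$ comes from right multiplication on
$\Fp[U/N]$, and $\res\circ\cor$ is the action of the norm element. We
also use the projection formula
$\cor(\xi)\cup\eta=\cor(\xi\cup\res\eta)$. (See
\cite[Chapter~I]{NSW}.)

An open subgroup $N$ of a finitely generated free pro-$p$-group $U$ is
free, and an open subgroup $N$ of an infinite Demu\v{s}kin group $U$
is Demu\v{s}kin. Moreover
\begin{equation}\label{eq:rank}
d(N)-e=[U:N]\,(d(U)-e),
\end{equation}
with $e=1$ in the first case and $e=2$ in the second
\cite[\S III.9]{NSW}. In either case $r(N)\le 1$. Hence (1) implies
(2) and (3) in both Theorem~\ref{th:main} and Theorem~\ref{th:two}.

\begin{lemma}\label{le:basic}
A pro-$p$-group $U$ has \NF{} if and only if $\res\circ\cor=0$ on
$H^2(N)$ for each $N$ of index $p$. If all open subgroups of $U$ have
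\NF, then:
\begin{enumerate}
\item All closed subgroups of $U$ have \NF.
\item If $U/N\cong C_p^m$ and $M$ is a $U$-module of dimension at most
$m$, then $\res\circ\cor=0$ on $H^2(N,M)$.
\item If $r(U)$ is finite and $[U:V]=p^j$, then
$r(V)\le (p-1)^j\,r(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ generates $C_p$, the norm element is $(\sigma-1)^{p-1}$.
An element generates a nonzero free submodule precisely when the norm
does not kill it. Such a submodule is injective, hence a summand. This
proves the first assertion.

(1). Let $H'$ have index $p$ in a closed subgroup $H$. For small open
normal subgroups $W$ of $U$ we have $HW/H'W\cong H/H'$. The norm kills
each $H^2(H'W)$, and so it kills their direct limit $H^2(H')$.

(2). Let $\nu_1,\dots,\nu_m$ be the norm elements of the cyclic
factors of $U/N$. Each $\nu_i$ kills $H^2(N)$. By induction along a
composition series of $M$, their product kills $H^2(N,M)$. This
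product is the norm element of $U/N$.

(3). We may assume that $j=1$. A minimal resolution for $U$ exhibits
$H^2(V)$ as a subquotient of $\Fp[U/V]^{r(U)}$. As $\Fp[U/V]$ is a
quotient of a principal ideal domain, $H^2(V)$ is generated by $r(U)$
elements. Each of them is killed by $(\sigma-1)^{p-1}$.
\end{proof}

\section{Groups of Cohomological Dimension $2$}\label{se:two}

In this section $G$ is finitely generated and $\cd(G)=2$, so that
$d=d(G)\ge 2$. Suppose for a moment that $G$ has \NF, and let $N$ have
index $p$. Corestriction is surjective in degree $2$, and therefore
$\res:H^2(G)\to H^2(N)$ is zero. Then $H^2(G)$ is a quotient of the
finite group $H^1(G,\Fp[G/N]/\Fp)$. In proving Theorem~\ref{th:two} we
may thus assume that $r=r(G)$ is finite.

Let $\Lambda=\Fp[[G]]$, with augmentation ideal $\m$, and take a
minimal resolution
\begin{equation*}
0\to\Lambda^r\to\Lambda^d\to\Lambda\to\Fp\to 0
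\end{equation*}
by left modules. The map $\Lambda^r\to\Lambda^d$ multiplies row
vectors by an $r\times d$ matrix $J$ with entries in $\m$. Let $D$ be
the compact right module $\Lambda^r/J\Lambda^d$. Its Pontryagin dual
$I$ is the dualizing module for coefficients killed by $p$. (Compare
\cite[\S I.3.5]{S2}.) For left modules $M$ and compact right modules
$X$, the resolution gives
\begin{equation}\label{eq:D}
H^2(G,M)=D\otimes_\Lambda M,\qquad H_2(G,X)=\Hom_\Lambda(D,X).
\end{equation}
In particular, for each open subgroup $N$, the group $H^2(N)$ is the
module of coinvariants $D_N$, and its dual is $I^N$. These
identifications respect the action of the normalizer of $N$.

Write $h_i(X)=\dim H_i(G,X)$. From the presentation of $D$ we have
$h_0(D)=r$ and $h_1(D)\le d$. If $D\cong\Fp$, then $r(N)=1$ for all
open $N$, and $G$ is Demu\v{s}kin by the theorem of Dummit and Labute.

Choose a nonzero $\omega\in I^G$, and let $D'$ be the kernel of
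$\omega:D\to\Fp$.

\begin{lemma}\label{le:curve}
Suppose that $G$ is not Demu\v{s}kin and that $G/N\cong C_p^2$. Then
for some $\sigma\in G\setminus N$, the element $(\sigma-1)^{p-1}$ does
not kill $D'_N$.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, the map $H_2(G,D)\to H_2(G,\Fp)$ sends the identity
of $D$ to $\omega\ne0$. Its cokernel therefore has dimension
$e\le r-1$. The homology sequence of $0\to D'\to D\to\Fp\to 0$ yields
\begin{equation*}
h_0(D')-h_1(D')=(r-1-e)+(d-h_1(D))\ge 0.
\end{equation*}
Since $G$ is not Demu\v{s}kin, $D'\ne0$. Adding zero relations if
necessary, we may present $D'$ by a square matrix of size
$h_0(D')\ge1$ with entries in $\m$.

Let $\sigma_1,\sigma_2$ generate $G/N$, and write
$\Fp[G/N]=\Fp[[x,y]]/(x^p,y^p)$ with $x=\sigma_1-1$ and
$y=\sigma_2-1$. Reduce our matrix to $\Fp[G/N]$, lift it to
$\Fp[[x,y]]$, and let $X$ be the cokernel of the lift. Then
$D'_N=X/(x^p,y^p)X$. The support of $X$ is the zero locus of the
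determinant, which lies in $\mathfrak n=(x,y)$. Hence the support has
positive dimension.

If $\mathfrak a=(x^{p-1},y^{p-1})$ killed $D'_N$, we would have
$\mathfrak aX\subset\mathfrak n\mathfrak aX$. By Nakayama's Lemma
$\mathfrak aX=0$, and $X$ would be supported at $\mathfrak n$ alone.
So one of $\sigma_1$, $\sigma_2$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Assume that $G$ is not Demu\v{s}kin. We show that (2) and (3) both
fail.

Take $N$ and $\sigma$ as in Lemma~\ref{le:curve}. The dual of $D'_N$
is $(I/\Fp\omega)^N$. Hence there is $b\in I$, fixed by $N$ modulo
$\Fp\omega$, with $(\sigma-1)^{p-1}b\notin\Fp\omega$. Set
$b_i=(\sigma-1)^ib$. Each $b_i$ is fixed by $N$ modulo $\Fp\omega$,
and $b_p\in\Fp\omega$. Replacing $\sigma$ by another element of
$\sigma N$ alters the $b_i$ only by multiples of $\omega$.

If some element of $\sigma N$ moves $b_{p-1}$, we take that element
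for $\sigma$, so that $b_p\neq0$, and we let $B$ be the span of
$b_1,\dots,b_{p-1},\omega$. Otherwise both $\sigma$ and $N$ fix
$b_{p-1}$, and we let $B$ be the span of $b_0,\dots,b_{p-1},\omega$.
In either case $B$ is stable under $\sigma$ and $N$, and
\begin{equation*}
(\sigma-1)^{p-1}B\neq0,\qquad (\sigma-1)^pB=0,\qquad
\dim B/B^N\le p-1.
\end{equation*}
The group $N$ acts on $B$ through a homomorphism to
$\Hom(B/B^N,\Fp\omega)$. The kernel $C$ has index at most $p^{p-1}$ in
$N$, is normalized by $\sigma$, and contains $\sigma^p$. Thus $C$ has
index $p$ in $U=\langle\sigma\rangle C$, and $[G:U]\le p^p$. Since
$B\subset I^C$, the norm of $U/C$ does not kill $H^2(C)$. Hence $U$
does not have \NF, and (2) fails.

For (3), choose a subspace $B_0\subset I^G$ of dimension $\min(r,2)$.
We claim that some $b\in I\setminus I^G$ satisfies $(g-1)b\in B_0$ for
all $g\in G$. If $r=1$, we lift a nonzero fixed vector of
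$I/I^G\neq0$. If $r\ge2$, then
\begin{equation*}
\dim H^1(G,B_0)=2d>h_1(D)=\dim H^1(G,I),
\end{equation*}
so some nonzero homomorphism $G\to B_0$ is a coboundary in $I$. This
proves the claim. The stabilizer of $b$ is the kernel of a
homomorphism $G\to B_0$, and so it contains a normal subgroup $N$ with
$G/N\cong C_p^2$. Then $G$ acts nontrivially on $I^N$, and therefore
on $H^2(N)$.
\end{proof}

\begin{remark}\label{re:two}
An $\F_2[C_2]$-module without nonzero free summands is trivial. Hence
for $p=2$, condition (3) holds as soon as $G$ and its subgroups of
index $2$ have \NF.
\end{remark}

\section{Wreath Products and Free Subgroups}\label{se:wreath}

From now on we make no assumption on cohomological dimension.

\begin{proposition}\label{pr:free}
Suppose that all open subgroups of a pro-$p$-group $G$ have \NF, and
that some closed subgroup of $G$ maps onto $C_p\wr C_{p^2}$. Then $G$
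contains a free pro-$p$-group of rank $2$.
\end{proposition}

\begin{proof}
Let $\sigma$ generate $C_{p^2}$ and set
\begin{equation*}
t=\sigma-1,\qquad R=\Fp[C_{p^2}]=\Fp[t]/(t^{p^2}),\qquad
\bar R=R/t^pR.
\end{equation*}
The wreath product $P=R\rtimes C_{p^2}$ is generated by $\sigma$ and
$1\in R$. Let $S$ be the free pro-$p$-group on $x,y$. Send $x$ and $y$
to lifts in $G$ of these two elements, and let $K$ be the kernel of
$S\to G$. We prove that $K=1$.

We have a surjection $S/K\to P$, and $S$ acts on $R$ through
$C_{p^2}$. For an open subgroup $E$ of $S$ containing $x$, let $E_1$
be the preimage in $E$ of $\langle\sigma^p\rangle\subset C_{p^2}$.
Then $\bar R=\Fp[E/E_1]$. We claim that
\begin{equation}\label{eq:frattini}
K\subset\Phi(E_1)
\end{equation}
for all such $E$. The group $S_1$ is free of rank $p+1$. Its image
$R\rtimes\langle\sigma^p\rangle$ in $P$ has Frattini quotient
$\bar R\times C_p$, also of rank $p+1$. Hence \eqref{eq:frattini}
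holds for $E=S$.

Assume that \eqref{eq:frattini} holds for $E$, and let $E'$ be a
subgroup of $E$ of index $p$ containing $x$. Observe that
$K\subset E_1\cap E'=E'_1$. By Frobenius reciprocity and the five-term
exact sequence we have an $\Fp[E/E_1]$-linear injection
\begin{equation*}
\Hom_E(K,\bar R)\cong\Hom_{E_1}(K,\Fp)\hookrightarrow H^2(E_1/K).
\end{equation*}
By Lemma~\ref{le:basic}(1), $E/K$ has \NF. So $t^{p-1}$ kills
$\Hom_E(K,\bar R)$, and no equivariant homomorphism $K\to\bar R$ is
surjective. Now the image of an equivariant homomorphism $K\to R$ is
an ideal, and every ideal not killed by $t^{p-1}$ has $\bar R$ as a
quotient module. Therefore $t^{p-1}$ kills $\Hom_E(K,R)$.

Let $M=\Fp[E/E']$, a module of length $p$, and let $t$ act on
$R\otimes M$ through the first factor. By left exactness $t^{p(p-1)}$
kills $\Hom_E(K,R\otimes M)$. In other words, every such homomorphism
takes its values in $t^pR\otimes M$.

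Because $E$ is free, each cocycle $z:E\to\bar R\otimes M$ lifts to a
cocycle with values in $R\otimes M$. As $K$ acts trivially on
$R\otimes M$, the lift restricts to an equivariant homomorphism on
$K$. Hence $z$ vanishes on $K$. But
$\bar R\otimes M\cong\Fp[E/E'_1]$, since $E_1E'=E$. By Shapiro's Lemma
the inflation $H^1(E'_1/K)\to H^1(E'_1)$ is surjective, which is
\eqref{eq:frattini} for $E'$.

The claim follows by induction on $[S:E]$. Thus $K$ lies in every open
subgroup containing $x$, and so in $\langle x\rangle$. A nonabelian
free pro-$p$-group has no nontrivial procyclic normal subgroup, and we
conclude that $K=1$.
\end{proof}

\section{Free Subgroups and the Vanishing of $H^3$}\label{se:env}

Throughout this section $G$ is a pro-$p$-group all of whose open
subgroups have \NF, and $L$ is a subgroup of $G$ which is free of
finite rank at least $p^2$.

Let $L_0$ be an open normal subgroup of $L$. An \emph{envelope of $L$
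of level $L_0$} is an open subgroup $U$ of $G$ containing $L$,
together with a homomorphism $\pi:U\to L/L_0$ extending the
projection. Envelopes of every level exist: take $U=LW$, where $W$ is
open, normalized by $L$, and satisfies $W\cap L\subset L_0$. We say
that a statement holds \emph{for deep envelopes} if, for some $L_0$,
it holds for all envelopes of level contained in $L_0$.

\begin{proposition}\label{pr:cd}
For deep envelopes $U$ of $L$ we have $\cd(U)\le2$.
\end{proposition}

The proof rests on three lemmas. For $L_0\subset L'\subset L$ write
$U[L']=\pi^{-1}(L'/L_0)$. This group has index $[L:L']$ in $U$ and is
an envelope of $L'$ of level $L_0$. Since $L'$ is again free of rank
at least $p^2$, each lemma applies to $L'$ as well. Note also that
every open subgroup between $L$ and $U$ is an envelope of $L$ of the
same level as $U$.

The freeness of $L$ enters through the following observation.
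\begin{itemize}
\item[($*$)] Let $\beta$ be a class in $H^1$ of a finite quotient of
$L$, with coefficients in a module $M$, and let $L'$ be open in $L$.
For deep envelopes $U$, the pullback of $\beta$ to $H^1(U,M)$ is a
corestriction from $U[L']$.
\end{itemize}
Indeed, on the free group $L$ a cocycle representing $\beta$ lifts
along $\Fp[L/L']\otimes M\to M$. The lift factors through some
$L/L_0$, and we pull it back by $\pi$.

\begin{lemma}\label{le:A}
Let $L'$ be open in $L$ and let $L_1$ have index $p$ in $L$. For deep
envelopes $U$, each class in $H^2(U)$ that vanishes on $U[L']$ is a
corestriction from $U[L_1]$, and it vanishes on $U[L_1]$.
\end{lemma}

\begin{proof}
Let $\beta$ be the class, with coefficients in the dual $M^*$, of the
extension $0\to\Fp\to\Fp[L/L']\to M\to0$. The classes vanishing on
$U[L']$ form the image of the connecting map, namely
$\beta\cup H^1(U,M)$. By ($*$) and the projection formula they are
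corestrictions from $U[L_1]$. The last assertion follows from \NF.
\end{proof}

\begin{lemma}\label{le:B}
For deep envelopes $U$, each class in $H^2(U)$ that vanishes on some
subgroup of $U$ of index $p$ also vanishes on $U[\Phi(L)]$.
\end{lemma}

\begin{proof}
Choose subgroups $L_1$ and $L_2$ containing $\Phi(L)$, of indices $p$
and $p^{(p-1)^2}$ in $L$, with $L_1L_2=L$. Set $U_i=U[L_i]$. Let
$\beta\in H^1(U,A)$ be the class of the augmentation sequence
\begin{equation*}
0\to A\to\Fp[L/L_1]\to\Fp\to0.
\end{equation*}
By ($*$) we may assume that $\beta$ is a corestriction from $U_2$. No
further condition on the level will be needed.

Suppose that $\alpha\in H^2(U)$ vanishes on a subgroup $N$ of index
$p$, and let $M=\Fp[U/N]/\Fp$. As in the previous proof,
$\alpha=\xi\cup\eta$ with $\xi\in H^1(U,M^*)$ and $\eta\in H^1(U,M)$.
The class $\beta\cup\xi\in H^2(U,A\otimes M^*)$ is a corestriction
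from $U_2$. Since $A\otimes M^*$ has dimension $(p-1)^2$, this class
vanishes on $U_2$ by Lemma~\ref{le:basic}(2).

As a $U_2$-module, $\Fp[L/L_1]$ is $\Fp[U_2/(U_1\cap U_2)]$. Hence we
have an exact sequence
\begin{equation*}
H^1(U_1\cap U_2,M^*)\xrightarrow{\cor}H^1(U_2,M^*)
\xrightarrow{\beta\cup}H^2(U_2,A\otimes M^*).
\end{equation*}
The restriction of $\xi$ to $U_2$ is therefore a corestriction from
$U_1\cap U_2$. By the projection formula, so is the restriction of
$\alpha$. Since $U_2$ has \NF, $\alpha$ vanishes on $U_1\cap U_2$,
which contains $U[\Phi(L)]$.
\end{proof}

\begin{lemma}\label{le:C}
Let $L_1$ have index $p$ in $L$. For deep envelopes $U$, the map
$\res:H^2(U)\to H^2(U[L_1])$ is zero and the map
$\cor:H^2(U[L_1])\to H^2(U)$ is surjective.
\end{lemma}

\begin{proof}
Fix a level such that, for all envelopes $V$ of that level,
Lemma~\ref{le:A} applies to $V$ with $L'=\Phi(L_1)$, and
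Lemma~\ref{le:B} applies to the envelope $V[L_1]$ of $L_1$. Let $U$
have this level, and let $\alpha\in H^2(U)$. Since $H^2(L)=0$, the
class $\alpha$ vanishes on an open subgroup containing $L$. So there
is a chain
\begin{equation*}
U=V_0\supset V_1\supset\dots\supset V_n\supset L,\qquad
[V_i:V_{i+1}]=p,
\end{equation*}
with $\alpha$ vanishing on $V_n$.

Suppose that $\alpha$ vanishes on $V_{i+1}[L_1]$, a subgroup of index
$p$ in $V_i[L_1]$. By Lemma~\ref{le:B} it vanishes on
$V_i[\Phi(L_1)]$, and then by Lemma~\ref{le:A} it vanishes on
$V_i[L_1]$. By descending induction $\alpha$ vanishes on $U[L_1]$.
Using Lemma~\ref{le:A} once more, we see that $\alpha$ is a
corestriction from $U[L_1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cd}]
Apply Lemma~\ref{le:C} along a chain of $p-1$ successive index $p$
subgroups of $L$. For deep envelopes $U$ we obtain a chain
$U=U_0\supset\dots\supset U_{p-1}$ with steps of index $p$, such that
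at each step restriction is zero and corestriction is surjective in
degree $2$. We draw two conclusions.

First, if $M$ is a $U$-module of dimension $j\le p-1$, then
$H^2(U,M)$ restricts to zero on $U_j$. This follows by induction: if
$M'\subset M$ is a submodule of codimension $1$, then after one step
every class comes from a class with coefficients in $M'$.

Second, $\res:H^3(U_i)\to H^3(U_{i+1})$ is injective. To see this,
write $R_h=\Fp[t]/(t^h)$, so that $\Fp[U_i/U_{i+1}]=R_p$. We claim
that $H^2(U_i,R_p)\to H^2(U_i,R_h)$ is surjective for $1\le h\le p$.
For $h=1$ this map is the corestriction. If the claim holds for $h-1$,
we need only reach the classes coming from $t^{h-1}R_h\cong\Fp$. By
the case $h=1$, these lie in the image of $t^{h-1}H^2(U_i,R_p)$. Now
the injectivity follows from the case $h=p-1$ and the sequence
$0\to\Fp\to R_p\to R_{p-1}\to0$.

Suppose that $\gamma\in H^3(U)$ vanishes on some subgroup $N$ of index
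$p$. Then $\gamma$ is the image of a class in $H^2(U,\Fp[U/N]/\Fp)$
under the connecting map. By the first conclusion $\gamma$ vanishes on
$U_{p-1}$, and by the second $\gamma=0$.

The same argument applies to every open subgroup between $L$ and $U$.
Hence $H^3(U)$ injects into $H^3(V)$ for each such subgroup $V$, and
so into the direct limit $H^3(L)=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

We use three known theorems.
\begin{enumerate}
\item[(a)] (Shalev \cite{Sh}.) A finitely generated pro-$p$-group that
is not $p$-adic analytic has closed subgroups mapping onto
$C_p\wr C_{p^n}$ for arbitrarily large $n$. This result depends on
Zelmanov's solution of the restricted Burnside problem.
\item[(b)] (Romanovski\u{\i} \cite{Ro}; see \cite[Theorem~1]{Wi}.) A
pro-$p$-group with $n$ generators and $m<n$ relators contains a free
pro-$p$-group of rank $n-m$.
\item[(c)] (Serre \cite{S1}.) A torsion-free pro-$p$-group has the
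same cohomological dimension as each of its open subgroups.
\end{enumerate}

\begin{proof}[Proof that \textup{(2)} implies \textup{(1)}]
By (a) and Proposition~\ref{pr:free}, $G$ contains a free
pro-$p$-group of rank $2$, and hence one of rank $p^2$. By
Proposition~\ref{pr:cd} there is an open subgroup $U$ with
$\cd(U)\le2$. Taking its level small, we also have $d(U)\ge p^2$. By
Theorem~\ref{th:two}, $U$ is free or Demu\v{s}kin. The
Hochschild--Serre spectral sequence for the normal core of $U$ then
shows that $r(G)$ is finite.

Let $V$ be a subgroup of $G$ of index $p^j$. From Schreier's
inequality, \eqref{eq:rank}, and Lemma~\ref{le:basic}(3) we obtain
\begin{equation*}
d(V)\ge\frac{d(V\cap U)}{[V:V\cap U]}
\ge\frac{[U:V\cap U]}{[V:V\cap U]}=\frac{p^j}{[G:U]},
\qquad r(V)\le(p-1)^j\,r(G).
\end{equation*}
Thus $d(V)\ge r(V)+1+p^2$ when $j$ is large.

Let $\tau\in G$ have finite order. Choose such a $V$ containing
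$\tau$, and let $T$ be the closed normal closure of $\tau$ in $V$. By
(b), $V/T$ contains a free pro-$p$-group of rank $p^2$. Lifting a
basis, we get a free subgroup $L$ of $V$ of the same rank with
$L\cap T=1$. For each open normal subgroup $L_0$ of $L$, compactness
provides an open normal subgroup $W$ of $V$ with $T\subset W$ and
$W\cap L\subset L_0$. So $\tau$ lies in envelopes $LW$ of every level,
and $\tau=1$ by Proposition~\ref{pr:cd}.

Hence $G$ is torsion-free, and $\cd(G)\le2$ by (c). If $\cd(G)=1$ then
$G$ is free, and otherwise $G$ is Demu\v{s}kin by
Theorem~\ref{th:two}.
\end{proof}

To pass to subgroups of bounded index, we show that adding deep
relations to a free or Demu\v{s}kin group destroys \NF{} near the top
of the group.

\begin{lemma}\label{le:rigid}
Let $\Gamma$ be free or Demu\v{s}kin of finite rank $n\ge4$, and let
$K\neq1$ be a normal subgroup of $\Gamma$ contained in
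$\Phi^{p+1}(\Gamma)$. Then some subgroup of $\Gamma/K$ containing
$\Phi^p(\Gamma)/K$ does not have \NF.
\end{lemma}

\begin{proof}
Let $\m$ be the augmentation ideal of $\Fp[[\Gamma]]$ and let
$A=\bigoplus\m^i/\m^{i+1}$. Given generators $x_1,\dots,x_n$, write
$X_i$ for the class of $x_i-1$. If $\Gamma$ is free, the words in the
$X_i$ form a basis of $A$. If $\Gamma$ is Demu\v{s}kin, $A$ is defined
by the single relation $\sum q_{il}X_iX_l=0$, where $(q_{il})$ is the
matrix of the cup product in the dual basis \cite[Theorem~C]{MPQT}.
The cup product has a nonzero isotropic vector, so we may arrange that
$q_{11}=0\ne q_{12}$. The leading word $X_1X_2$ does not overlap
itself, and by the Diamond Lemma \cite{Be} the words without the
subword $X_1X_2$ form a basis of $A$.

In both cases let $i\in\{3,4\}$. The basis words other than powers of
$X_i$ span a free module over the polynomial ring generated by left
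and right multiplication by $X_i$. Hence the kernel of
$(\ad X_i)^{p-1}$ is $\Fp[X_i]$.

Let $\Delta=\Gamma\cap(1+\m^p)$. Then $\Phi^p(\Gamma)\subset\Delta$,
and so $K\subset\Phi(\Delta)$. Let $j\ge p$ be maximal with
$K\subset1+\m^j$. The map $g\mapsto g-1$ is a homomorphism
$K\to\m^j/\m^{j+p}$ that respects conjugation by $\Gamma$, and
$\Delta$ acts trivially on its image $Y$. Choose $g\in K$ such that
$g-1$ has nonzero class $\ell$ in $\m^j/\m^{j+1}$, and choose
$i\in\{3,4\}$ with $\ell\notin\Fp[X_i]$. Let $\sigma$ denote
conjugation by $x_i$. Then
\begin{equation*}
(\sigma-1)^{p-1}(g-1)=(\ad X_i)^{p-1}\ell\neq0
\quad\text{in }\m^{j+p-1}/\m^{j+p}.
\end{equation*}
So $(\sigma-1)^{p-1}$ kills neither $Y$ nor $Y^*$. Since
$K\subset\Phi(\Delta)$, transgression embeds
$Y^*\subset\Hom_\Delta(K,\Fp)$ equivariantly in $H^2(\Delta/K)$. As
$x_i$ has order $p$ modulo $\Delta$, the group
$\langle x_i\rangle\Delta/K$ does not have \NF.
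\end{proof}

\begin{proof}[Proof that \textup{(3)} implies \textup{(1)} for some $c$]
Suppose that no $c$ works. Let $S$ be free of rank $d$. Then there are
groups $G_i=S/K_i$, none of them free, Demu\v{s}kin, or analytic, such
that all subgroups of $G_i$ of index at most $i$ have \NF. By a
diagonal argument we may assume that for each $m$ the open subgroup
$K_i\Phi^m(S)$ is eventually constant. Let $G$ be the quotient of $S$
by the intersection of these eventual values. For each $m$ and all
large $i$,
\begin{equation}\label{eq:limit}
G/\Phi^m(G)=G_i/\Phi^m(G_i).
\end{equation}

We show first that every open subgroup $U$ of $G$ has \NF. Otherwise
there are a subgroup $N$ of index $p$ in $U$ and a class in $H^2(N)$
with nonzero norm. This class is inflated from $N/W$ for some
$W=\Phi^m(G)$. By the five-term sequence, a class in $H^2(N/W)$
vanishes on $N$ if and only if it vanishes on $N/\Phi(W)$. The failure
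of \NF{} is therefore determined by $G/\Phi^{m+1}(G)$. By
\eqref{eq:limit} it occurs in a subgroup of $G_i$ of index $[G:U]$ for
all large $i$, a contradiction.

Next, $G$ is not analytic. Recall that a finitely generated
pro-$p$-group is analytic if and only if it has an open powerful
subgroup \cite[Chapter~8]{DDMS}. A group that is not powerful has a
nonabelian quotient $Q$ of exponent $p$ (exponent $4$ if $p=2$) with
commutator subgroup of order $p$, and then $\Phi^2(Q)=1$. So $H$ is
powerful if and only if $H/\Phi^2(H)$ is. By \eqref{eq:limit}, an open
powerful subgroup of $G$ would give one in $G_i$ for large $i$.

Since (2) implies (1), $G$ is free or Demu\v{s}kin. Its rank is at
least $2$ in the first case and at least $3$ in the second, because
$G$ is not analytic. Set $m=p+2$, and choose $i\ge[G:\Phi^m(G)]$
satisfying \eqref{eq:limit}. Take a minimal free presentation
$S'\to G$, and lift $S'\to G_i/\Phi^m(G_i)$ to a surjection
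$S'\to G_i$. If $G$ is free, let $\Gamma=S'$. If $G$ is Demu\v{s}kin
with relator $\rho$, then some $\rho'\in\rho\,\Phi^m(S')$ dies in
$G_i$, and we let $\Gamma$ be the group with the single relator
$\rho'$. It has the same cup product as $G$
\cite[Proposition~3.9.13]{NSW}, so it is Demu\v{s}kin.

In either case $G_i=\Gamma/K$ with $K\neq1$. By \eqref{eq:rank} the
groups $\Gamma/\Phi^m(\Gamma)$ and $G/\Phi^m(G)$ have the same order,
and so $K\subset\Phi^m(\Gamma)$ by \eqref{eq:limit}. Apply
Lemma~\ref{le:rigid} to $\Phi(\Gamma)$, whose rank is at least $4$. We
obtain a subgroup of $G_i$ that contains $\Phi^m(G_i)$ and does not
have \NF. Its index is at most $i$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:examples}}\label{se:examples}

Let $S$ be the free pro-$p$-group on $x_1,\dots,x_d$, let
$\chi_1,\dots,\chi_d$ be the dual basis of $H^1(S)$, and let $\m$ be
the augmentation ideal of $\Fp[[S]]$. Each $\rho\in[S,S]$ determines
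an alternating form $\omega$ on $H^1(S)$ by
\begin{equation*}
\rho-1=\sum_l\frac{\partial\rho}{\partial x_l}(x_l-1)\equiv
\sum_{i,l}\omega(\chi_i,\chi_l)(x_i-1)(x_l-1)\pmod{\m^3}.
\end{equation*}
The map $\rho\mapsto\omega$ is a homomorphism onto the space of
alternating forms. Let $G$ be defined by relators
$\rho_1,\dots,\rho_r\in[S,S]$, where $r\ge1$, with forms
$\omega_1,\dots,\omega_r$. Up to sign, these forms are the components
of the cup product of $G$. The Fox matrix
$J=(\partial\rho_j/\partial x_l)$ gives the beginning of a resolution,
and hence a natural embedding
\begin{equation}\label{eq:fox}
H^2(G,M)\hookrightarrow M^r/JM^d
\end{equation}
for every discrete module $M$ killed by $p$, finite or not.

The following lemma is close to Labute's results on mild groups
\cite{La}. We include a direct proof.

\begin{lemma}\label{le:mild}
Suppose that for some $\chi\in H^1(G)$ the linear forms
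$\omega_j(\chi,\cdot)$ are independent. Then $r(G)=r$, $\cd(G)=2$, and
$G$ acts trivially on $H^2(\ker\chi)$.
\end{lemma}

\begin{proof}
The $\omega_j$ are independent, so the presentation is minimal. Lift
$\chi$ to $a:G\to\Z_p$. The substitution $g\mapsto(1+t)^{a(g)}$ takes
$J$ to a matrix $tJ'$ over $\Fp[[t]]$, where $J'$ has rank $r$ modulo
$t$. For a discrete $\Fp[[t]]$-module $M$, the right side of
\eqref{eq:fox} is therefore $(M/tM)^r$. Taking $M=\Fp[t]/(t^p)$ gives
the last assertion. If $M$ is the module of continuous functions
$\Z_p\to\Fp$, then $tM=M$, and we get $H^2(\ker a)=0$. Thus $G$ is an
extension of $\Z_p$ by a free pro-$p$-group, and $\cd(G)=2$.
\end{proof}

\begin{proof}[Construction of $G_1$]
Take $d=4$ and identify $H^1(S)$ with $\F_{p^2}\oplus\F_{p^2}$. Let
$\omega_1,\omega_2$ be the coordinates of the determinant form with
respect to an $\Fp$-basis of $\F_{p^2}$, and choose two relators with
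these forms. For every $\chi\neq0$ the map $\det(\chi,\cdot)$ is onto
$\F_{p^2}$, so Lemma~\ref{le:mild} applies to $\chi$. Since
$r(G_1)=2$, the group is not Demu\v{s}kin.
\end{proof}

The cup product of $G_1$ is strongly regular in the sense of
\cite{LLMS}. Abstract strongly regular pairings that are not of local
type were constructed by Kula. (See \cite[Remark~2]{LLMS}.)

\begin{proof}[Construction of $G_2$]
We choose a single relator $\rho$ at random, using Haar measure on
$[S,S]$. Let $q=(p^m)!$. Consider triples $(P,A,\alpha)$ in which $P$
is a $p$-group of order at most $q$, $A$ is a right $\Fp[P]$-module
generated by $\alpha$, and $|A|\ge p^2|P|$. Up to isomorphism the
number $n$ of such triples is finite, and it does not depend on $d$.
Call $\rho$ \emph{bad} for a triple and a surjection $\phi:S\to P$ if
$\rho$ lies in the kernel of the homomorphism
\begin{equation*}
\theta:\ker\phi\to A^d,\qquad
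\theta(z)=\Big(\alpha\cdot\frac{\partial z}{\partial x_l}\Big)_l.
\end{equation*}

The Fox derivatives map $\ker\phi$ onto the kernel of the map
$\Fp[P]^d\to\Fp[P]$ given by $(u_l)\mapsto\sum u_l(\phi(x_l)-1)$.
Hence the image of $\theta$ has codimension at most $q$. The quotient
of $\ker\phi$ by $\ker\phi\cap[S,S]$ embeds in $\Z_p^d$, so
$\theta(\ker\phi\cap[S,S])$ has codimension at most $q+d$. The
probability that $\rho$ is bad for this triple and this $\phi$ is thus
at most
\begin{equation*}
p^{q+d}\,|A|^{-d}\le p^{q-d}\,|P|^{-d}.
\end{equation*}
Summing over all $\phi$ and all triples gives at most $np^{q-d}$. The
probability that the form of $\rho$ is zero is $p^{-d(d-1)/2}$. For
large odd $d$ we may therefore choose $\rho$ that is never bad and has
nonzero form.

Let $G=G_2$ be the group with relator $\rho$. By Lemma~\ref{le:mild},
$\cd(G)=2$. An alternating form in odd dimension is degenerate, so $G$
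is not Demu\v{s}kin. Let $D$ and $I$ be as in section~\ref{se:two}. If
$H$ is a normal subgroup of index at most $q$, then $D_H$ has a
generator killed by all Fox derivatives of $\rho$. Since $\rho$ is not
bad,
\begin{equation}\label{eq:normal}
|I^H|=|D_H|\le p\,[G:H].
\end{equation}

To treat subgroups that are not normal, we use the measuring argument
of Chermak and Delgado \cite{CD}. Let $N$ have index $p^j\le p^m$. Its
normal core has index at most $q$. For subgroups $H$ containing the
core, set $\mu(H)=|I^H|/[G:H]$. For two such subgroups we have
\begin{gather*}
I^H+I^{H'}\subset I^{H\cap H'},\qquad
I^H\cap I^{H'}=I^{\langle H,H'\rangle},\\
[G:H\cap H']\,[G:\langle H,H'\rangle]\le[G:H]\,[G:H'].
\end{gather*}
Hence $\mu(H)\mu(H')\le\mu(H\cap H')\,\mu(\langle H,H'\rangle)$. It
follows that the intersection of all subgroups maximizing $\mu$ again
maximizes $\mu$. This intersection is normal, so by \eqref{eq:normal}
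the maximum is at most $p$. In particular $\mu(N)\le p$, which says
that $r(N)\le j+1$.
\end{proof}

\begin{remark}\label{re:infinite}
Without finite generation, \NF{} for all open subgroups does not even
imply $r(G)\le1$. Let $S$ be free on a sequence $x_1,x_2,\dots$
converging to $1$. For $i\ge1$ and $j=1,2$ choose pairwise disjoint
infinite sets $T_{ij}$ of integers greater than $i$. Let $\rho_j$ be
the product of all $[x_i,x_l]$ with $l\in T_{ij}$, in increasing order
of $l$, and let $G$ be defined by $\rho_1,\rho_2$. Then $r(G)=2$. As
$l\to\infty$ in $T_{ij}$, the linear part of the $l$-th column of $J$
tends to $x_i-1$ times the $j$-th basis vector. By Nakayama's Lemma
the columns topologically generate $\m\oplus\m$. As in \eqref{eq:fox},
$H^2(G,M)$ then embeds naturally in $M_G\oplus M_G$. Taking
$M=\Fp[G/N]$, we find that the normalizer of each open subgroup $N$
acts trivially on $H^2(N)$.
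\end{remark}

\section{The Groups $\Gal(F(p)/F)$}\label{se:galois}

It remains to explain why, for Galois groups, it suffices to test $G$
alone. The statement below is known, by \cite{LLMS} together with
\cite{Ps}. Its derivation from Theorem~\ref{th:two} uses nothing about
$F$ beyond Kummer theory.

\begin{corollary*}
Let $F$ have a primitive $p$-th root of unity, and let
$G=\Gal(F(p)/F)$ be finitely generated with $\cd(G)=2$. If $G$ has
\NF, then $G$ is Demu\v{s}kin.
\end{corollary*}

\begin{proof}
We saw in section~\ref{se:two} that $r(G)$ is finite. So for each open
normal subgroup $N$, the $\Z_p[G/N]$-module $T(N)=H^2(N,\Z_p(1))$ is
finitely generated. By Kummer theory the map
$H^1(N,\Z_p(1))\to H^1(N,\mu_p)$ is surjective, and hence $T(N)$ is
torsion-free. Since $H^2$ is right exact, $T(N)/pT(N)\cong H^2(N)$,
and $T(N)_{N'}\cong T(N')$ whenever $N\subset N'$.

Let $[G:N]=p$. The lattice $T(N)$ is a direct sum of copies of $\Z_p$,
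$\Z_p[\mu_p]$, and $\Z_p[G/N]$ \cite[Theorem~2.6]{HR}. The second type
would produce torsion in $T(N)_G\cong T(G)$, and the third is excluded
by \NF. Thus $G$ acts trivially on $T(N)$.

Now let $G/N\cong C_p^2$. A nontrivial irreducible constituent of
$T(N)\otimes\Q_p$ would factor through a quotient $G/N'$ of order $p$.
It would then occur in $T(N')\otimes\Q_p$, which is impossible. Hence
$G$ acts trivially on the torsion-free module $T(N)$, and so on
$H^2(N)$. We have verified condition (3) of Theorem~\ref{th:two}.
\end{proof}

\end{document}
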